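\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{twr}{Theorem}
\newtheorem{lem}[twr]{Lemma}
\newtheorem{coll}[twr]{Corollary}

\begin{document}

\title[Stability of the extremal Gr\"unbaum distance]{A short proof of stability for the extremal Gr\"unbaum distance between convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon, Litvak, Meyer and Pajor showed in 2004 that the Gr\"unbaum distance between convex bodies $K, L \subset \mathbb{R}^n$ never exceeds $n$. By a 2011 theorem of Jim\'enez and Nasz\'odi, if $L$ is smooth or strictly convex, then only a simplex $K$ can attain this bound. In 2017 Kobos obtained a stability version for smooth $L$, expressed through the modulus of convexity of the polar body. We give a short and self-contained proof of his theorem. The main step places a dilate of $L$ inside a translate of a Minkowski sum $-nK+\kappa K$, and one application of Helly's theorem completes the argument. The proof improves both the order and the constants of the estimate. It applies equally to strictly convex $L$, for which Kobos conjectured such a result. For the unit balls of $\ell_p^n$, $1<p<\infty$, it gives the optimal linear order.
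\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n \geq 2$, and a \emph{convex body} is a compact convex subset of $\mathbb{R}^n$ having interior points. We write $S_n$ for an $n$-dimensional simplex and $B_p^n$ for the unit ball of $\ell_p^n$. To a convex body $L$ with $0 \in \inte L$ we associate its \emph{gauge function} and its \emph{polar body},
$$\|x\|_L=\inf\{t>0 : x \in tL\}, \qquad L^{\circ}=\{f \in \mathbb{R}^n : \langle x,f \rangle \leq 1 \text{ for all } x \in L\}.$$
Recall that $(L^{\circ})^{\circ}=L$ and $\|f\|_{L^{\circ}}=\max_{x \in L}\langle x,f\rangle$. The \emph{modulus of convexity} of $L$ is the non-decreasing function
$$\delta_L(t)=\inf\left\{1-\left\|\frac{x+y}{2}\right\|_L : x,y \in L,\ \|x-y\|_L \geq t\right\}, \qquad 0 \leq t \leq 1.$$
The choice $x \in \partial L$, $y=(1-t)x$ shows that
\begin{equation}
\label{half}
\delta_L(t) \leq \frac{t}{2}.
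\end{equation}
If $L$ is \emph{strictly convex} (there are no segments in its boundary), then $\delta_L(t)>0$ for $t>0$ by compactness. If $L$ is \emph{smooth} (every boundary point lies on just one supporting hyperplane), then $L^{\circ}$ is strictly convex, and so $\delta_{L^{\circ}}(t)>0$ for $t>0$.

The \emph{Banach--Mazur distance} $d(K,L)$ of two convex bodies is the infimum of all $\rho>0$ such that
$$K' \subset L \subset z+\rho K'$$
for some non-degenerate affine image $K'$ of $K$ and some $z \in \mathbb{R}^n$. Allowing $\rho$ of either sign and taking the infimum of $|\rho|$ gives the \emph{Gr\"unbaum distance} $d_G(K,L)$. Both distances are symmetric and affinely invariant, and they coincide when one of the bodies has a center of symmetry.

John's theorem \cite{john} gives $d(K,B_2^n) \leq n$, and Leichtweiss \cite{leichtweiss} and Palmon \cite{palmon} showed that equality characterizes the simplex. Gr\"unbaum \cite{grunbaum} conjectured that $d_G(K,L) \leq n$ for all pairs of convex bodies, which was proved by Gordon, Litvak, Meyer and Pajor \cite{gordon}. Jim\'enez and Nasz\'odi \cite{jimenez} then showed that $d_G(K,L)=n$ forces $K$ to be a simplex whenever $L$ is smooth or strictly convex. Our subject is the following quantitative form of the smooth case.

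\begin{twr}[Kobos \cite{kobos}]
\label{twkobos}
Let $K, L \subset \mathbb{R}^n$ be convex bodies, where $L$ is smooth, $0 \in \inte L$ and $L \subset -nL$. If $d_G(K,L) \geq (1-\varepsilon)n$ with $0 \leq \varepsilon \leq \varepsilon_0$, then
$$d(K,S_n) \leq 1+40n^3r.$$
Here $\varepsilon_0$ and $r$ are as follows, the infima being taken over $t \in (0,1)$.
\begin{enumerate}
\item For any such $L$,
$$\varepsilon_0=\frac{\delta_{L^{\circ}}\left(\frac{1}{80n^6}\right)}{80n^5}, \qquad r=\inf\left\{t : t\,\delta_{L^{\circ}}\left(\frac{t}{4n^3}\right) \geq 4n^2\varepsilon\right\}.$$
\item For centrally symmetric $L$,
$$\varepsilon_0=\frac{\delta_{L^{\circ}}\left(\frac{1}{40n^5}\right)}{80n^4}, \qquad r=\inf\left\{t : t\,\delta_{L^{\circ}}\left(\frac{t}{2n^2}\right) \geq 4n\varepsilon\right\}.$$
\item For an ellipsoid $L$, $\varepsilon_0=\frac{1}{128000n^9}$ and $r=(16\varepsilon)^{1/3}$.
\end{enumerate}
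\end{twr}

The proof in \cite{kobos} translates both bodies into John's position and estimates the effect of this translation on $\delta_{L^{\circ}}$. It then selects $n+1$ contact points by a perturbation argument, bounds from both sides their scalar products with the corresponding normals, and deduces that they span a simplex close to $K$. We know of no other proof for a general smooth body.

More is known for ellipsoids, by way of the \emph{asymmetry constant} $s(K)$, the least $s>0$ for which $K$ lies in a translate of $-sK$. Brandenberg, Gonz\'alez Merino and Grundbacher \cite{bgg}, and independently Xiong and Freund \cite{xiong}, proved that $d(K,B_2^n) \leq \sqrt{n\,s(K)}$. Bodies with $s(K)$ close to $n$ are close to the simplex, by results of B\"or\"oczky \cite{boroczky}, Guo \cite{guo} and Schneider \cite{schneider}, recently sharpened by Bakaev and Yehudayoff \cite{bakaev} and in \cite{bgg}. These two facts are combined in \cite{bgg} to improve case (3) to an estimate linear in $\varepsilon$.

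We borrow from these works the plan of passing through the asymmetry constant, and we carry it out for a general $L$ with short direct proofs of both steps. The outcome is stronger than Theorem \ref{twkobos}.

\begin{twr}
\label{twmain}
Let $K, L \subset \mathbb{R}^n$ be convex bodies with $0 \in \inte L$. Let $0<t<\frac{1}{2n}$ and suppose that $\delta=\max\{\delta_L(t),\delta_{L^{\circ}}(t)\}$ is positive. If $d_G(K,L) \geq (1-\delta)n$, then
$$d(K,S_n) \leq \frac{1}{1-2nt}.$$
\end{twr}

As we shall check, this gives all three cases of Theorem \ref{twkobos} with $3n$ in place of $40n^3$, and without the assumption $L \subset -nL$. The order improves as well: a bound $\delta_{L^{\circ}}(t) \geq Ct^p$ now leads to an error of order $\varepsilon^{1/p}$ rather than $\varepsilon^{1/(p+1)}$. Since $\delta_L$ and $\delta_{L^{\circ}}$ play the same role, Theorem \ref{twmain} also provides the stability result for strictly convex bodies conjectured in the last section of \cite{kobos}. For the $\ell_p^n$ balls its proof yields more.

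\begin{coll}
\label{corlp}
For each $1<p<\infty$ there is a constant $C_p>0$, depending only on $p$, such that if $d(K,B_p^n) \geq (1-\varepsilon)n$ for a convex body $K \subset \mathbb{R}^n$ and $0 \leq \varepsilon<\frac{1}{C_pn}$, then
$$d(K,S_n) \leq \frac{1}{1-C_pn\varepsilon}.$$
One can take $C_2=2$.
\end{coll}

For $p=2$ the estimate of \cite{bgg} has the same linear term and is better in the higher order terms.

Section \ref{secjohn} contains the form of John's decomposition that we need. Section \ref{secmeasuring} contains one lemma on the moduli of convexity and one on the asymmetry. They are put together in Section \ref{secproofs}, and Section \ref{secremarks} closes the paper with a few comments. Apart from separation and the elementary facts recalled above, the only result used without proof is Helly's theorem: a family of compact convex sets in $\mathbb{R}^n$ has a common point if every $n+1$ or fewer of its members do.

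\section{John's position without a shift}
\label{secjohn}

Let $L$ be a convex body with $0 \in \inte L$. We call $(u,v) \in L \times L^{\circ}$ a \emph{supporting pair} of $L$ if $\langle u,v \rangle=1$. A convex body $K \subset L$ is in a \emph{position of maximal volume} in $L$ if none of its affine images inside $L$ has larger volume. By compactness, every convex body has an affine image in such a position.

The next lemma is the known first order condition for this position, see \cite{gordon} and the earlier papers \cite{giannopoulos}, \cite{bastero}. John's position, as used in \cite{kobos}, requires in addition that $\sum a_iu_i=0$, and this is what forces a change of the origin. We do not need that condition, nor even that $0 \in K$. The standard proof is included for completeness.

\begin{lem}
\label{lemjohn}
Let $K$ be in a position of maximal volume in $L$, where $0 \in \inte L$. Then there are supporting pairs $(u_i,v_i)$ of $L$ with $u_i \in K$, and numbers $a_i>0$, $1 \leq i \leq m$, such that
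\begin{equation}
\label{decomposition}
\sum_{i=1}^m a_i=n, \qquad \sum_{i=1}^m a_iv_i=0, \qquad \sum_{i=1}^m a_i\langle x,v_i\rangle u_i=x \quad \text{for all } x \in \mathbb{R}^n.
\end{equation}
\end{lem}

\begin{proof}
The set $P=\{(u,v) \in K \times L^{\circ} : \langle u,v\rangle=1\}$ is compact, and it is non-empty because $K$ meets $\partial L$. The lemma asserts that $(\frac1n I,0)$ lies in the convex hull of $\{(uv^T,v) : (u,v) \in P\}$. If it does not, separation gives a matrix $A$, a vector $b$ and a number $c$ with
$$\langle Au+b,v\rangle<c<\frac{\tr A}{n} \qquad \text{for all } (u,v) \in P.$$
Replacing $A$ by $A-cI$, we may assume that $c=0$. Then $\langle Au+b,v\rangle<0$ on an open neighbourhood of $P$, while on the rest of $K \times L^{\circ}$ the product $\langle u,v\rangle$ is bounded by a constant smaller than $1$. Hence, for small $\tau>0$, we have $\langle u+\tau(Au+b),v\rangle \leq 1$ on all of $K \times L^{\circ}$, that is, $(I+\tau A)K+\tau b \subset L$. But $\det(I+\tau A)=1+\tau\tr A+O(\tau^2)>1$ for small $\tau>0$, contrary to maximality.
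\end{proof}

\section{Measuring the smoothness, convexity and asymmetry}
\label{secmeasuring}

The moduli of convexity enter the proof through one linear inequality between two supporting pairs.

\begin{lem}
\label{lempairs}
Let $L$ be a convex body with $0 \in \inte L$. For $0<t \leq 1$ put $\delta=\max\{\delta_L(t),\delta_{L^{\circ}}(t)\}$ and $\kappa=2\delta/t$. Then any supporting pairs $(x,f)$ and $(u,v)$ of $L$ satisfy
\begin{equation}
\label{pairs}
1-\langle x,v\rangle \geq \kappa\big(1-t-\langle u,f\rangle\big).
\end{equation}
\end{lem}

\begin{proof}
The statement is unchanged by the exchange $L \leftrightarrow L^{\circ}$, $x \leftrightarrow v$, $u \leftrightarrow f$, so we may assume that $\delta=\delta_{L^{\circ}}(t)$. Let $\alpha=1-\langle u,f\rangle$. The left side of (\ref{pairs}) is non-negative, so we may also assume that $\alpha>t$. Then $g=f+\frac{t}{\alpha}(v-f)$ belongs to $L^{\circ}$ and $\|g-f\|_{L^{\circ}} \geq \langle u,g-f\rangle=t$. Therefore
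$$\delta \leq 1-\left\|\frac{g+f}{2}\right\|_{L^{\circ}} \leq 1-\left\langle x,\frac{g+f}{2}\right\rangle=\frac{t}{2\alpha}\big(1-\langle x,v\rangle\big),$$
and so $1-\langle x,v\rangle \geq \kappa\alpha \geq \kappa(\alpha-t)$.
\end{proof}

The second lemma says that $s(K) \leq n-1+1/d(K,S_n)$. This inequality is due to Bakaev and Yehudayoff \cite{bakaev}, who derived it from a Kadets-type covering theorem of Akopyan and Karasev. We obtain it instead by refining the classical proof of $s(K) \leq n$ through Helly's theorem (see \cite{danzer}). Inscribed simplices were also used for estimates of this kind in \cite{boroczky}, \cite{schneider} and \cite{bgg}.

\begin{lem}
\label{lemasym}
Let $K \subset \mathbb{R}^n$ be a convex body and let $s=n-1+\frac{1}{d(K,S_n)}$. Then $K \subset q-sK$ for some $q \in \mathbb{R}^n$.
\end{lem}

\begin{proof}
We are looking for a point $q$ common to all sets $x+sK$, $x \in K$. By Helly's theorem it suffices to treat $n+1$ points $x_0,\ldots,x_n \in K$. Affinely independent tuples are dense in $K^{n+1}$ and $K$ is compact, so we may assume that these points are the vertices of an $n$-dimensional simplex $S \subset K$.

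Move each facet hyperplane of $S$ outwards until it supports $K$. This produces a simplex $D(S+w) \supset K$ with $w \in \mathbb{R}^n$ and $D \geq d(K,S_n)$. For each $j$, its facet opposite to $D(x_j+w)$ contains a point $y_j \in K$. In other words,
$$\frac{y_j}{D}=w+\sum_{i \neq j}\mu_{ij}x_i, \qquad \text{where } \mu_{ij} \geq 0 \text{ and } \sum_{i \neq j}\mu_{ij}=1.$$
Consequently, for every $j$,
$$w+\sum_{i=0}^n x_i=x_j+\sum_{i \neq j}(1-\mu_{ij})x_i+\frac{y_j}{D} \in x_j+\left(n-1+\frac1D\right)K.$$
The left side does not depend on $j$. As $s \geq n-1+\frac1D$, the body $sK$ contains a translate of $(n-1+\frac1D)K$, so the sets $x_j+sK$ have a common point too.
\end{proof}

\section{Proofs of the main results}
\label{secproofs}

The identity in (\ref{outer}) below is the one behind the bound $d_G(K,L) \leq n$ of \cite{gordon}, and its form involving the maximum $M$ appears in \cite{kobos}. The new step is to add to the point $x/M$ a multiple of the contact point at which this maximum is attained.

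\begin{proof}[Proof of Theorem \ref{twmain}]
Put $K$ in a position of maximal volume in $L$. Take $a_i,u_i,v_i$ from Lemma \ref{lemjohn}, and let $z=\sum_i a_iu_i$ and $\kappa=2\delta/t$. We claim that
\begin{equation}
\label{inclusion}
\big(1+\kappa(1-t)\big)L \subset z-nK+\kappa K.
\end{equation}
Both sides are compact and convex, so we may compare their support functions. Every non-zero vector is a positive multiple of the second member of a supporting pair $(x,f)$ of $L$. It is thus enough to find, for each such pair, a point $y \in z-nK+\kappa K$ with $\langle y,f\rangle \geq 1+\kappa(1-t)$.

Let $M=\max_i\langle x,v_i\rangle$ be attained at $i=k$. By (\ref{decomposition}), the numbers $a_i\langle x,v_i\rangle$ have sum zero and do not all vanish, so $M>0$. Moreover,
\begin{equation}
\label{outer}
z-\frac{x}{M}=\sum_{i=1}^m a_i\left(1-\frac{\langle x,v_i\rangle}{M}\right)u_i \in nK,
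\end{equation}
since the coefficients of the points $u_i$ are non-negative and add up to $n$. Hence $y=\frac{x}{M}+\kappa u_k$ lies in $z-nK+\kappa K$. From $\frac1M \geq 2-M$ and inequality (\ref{pairs}) we get
$$\langle y,f\rangle=\frac1M+\kappa\langle u_k,f\rangle \geq 1+\big(1-\langle x,v_k\rangle\big)+\kappa\langle u_k,f\rangle \geq 1+\kappa(1-t),$$
which proves (\ref{inclusion}).

Let $s=n-1+1/d(K,S_n)$. By Lemma \ref{lemasym}, the right side of (\ref{inclusion}) lies in a translate of $-nK-\kappa sK=-(n+\kappa s)K$. Since $K \subset L$, it follows that
\begin{equation}
\label{distance}
d_G(K,L) \leq \frac{n+\kappa s}{1+\kappa(1-t)}.
\end{equation}
The left side is at least $(1-\delta)n$. Solving for $s$, and using $\delta/\kappa=t/2$ and (\ref{half}), we obtain
$$\frac{s}{n} \geq (1-\delta)(1-t)-\frac{\delta}{\kappa} \geq 1-t-\delta-\frac t2 \geq 1-2t.$$
By the definition of $s$, this means that $1/d(K,S_n) \geq 1-2nt$.
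\end{proof}

To deduce the theorem of Kobos, we only have to compare the parameters.

\begin{proof}[Proof of Theorem \ref{twkobos}]
Let $t_0=\frac{1}{20n^3}$. Call $t \in (0,t_0]$ \emph{admissible} if it satisfies the inequality in the definition of $r$, which in case (3) we take to be $t^3 \geq 16\varepsilon$. In each case the condition $\varepsilon \leq \varepsilon_0$ says exactly that $t_0$ is admissible. Hence $r$ is the infimum of the admissible numbers.

Every admissible $t$ satisfies $\delta_{L^{\circ}}(t) \geq \varepsilon$. In cases (1) and (2) this is clear from the monotonicity of $\delta_{L^{\circ}}$. In case (3) we may assume that $L=B_2^n$ by affine invariance, and the parallelogram law gives
$$\delta_{L^{\circ}}(t) \geq 1-\sqrt{1-\frac{t^2}{4}} \geq \frac{t^2}{8} \geq \frac{t^3}{16} \geq \varepsilon.$$
Also $\delta_{L^{\circ}}(t)>0$, as $L$ is smooth. So Theorem \ref{twmain} applies, and since $2nt \leq \frac13$, it gives $d(K,S_n) \leq \frac{1}{1-2nt} \leq 1+3nt$. Taking the infimum over admissible $t$, we conclude that
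\[
d(K,S_n) \leq 1+3nr \leq 1+40n^3r. \qedhere
\]
\end{proof}

The corollary rests on the approximate symmetry of the Bregman distance of the function $|a|^p$. This is a known fact (see \cite{kindermann}), which we verify along the way.

\begin{proof}[Proof of Corollary \ref{corlp}]
For real $a,b$ let
$$\varphi(a,b)=|a|^p+(p-1)|b|^p-pa|b|^{p-1}\operatorname{sgn}b.$$
This function vanishes for $a=b$ and is positive otherwise, by the strict convexity of $|a|^p$. The ratio $\varphi(a,1)/\varphi(1,a)$ is positive and continuous for $a \neq 1$. It tends to $1$ as $a \to 1$, because both terms are asymptotic to $\frac12p(p-1)(a-1)^2$, and it tends to $\frac{1}{p-1}=\varphi(1,0)/\varphi(0,1)$ as $|a| \to \infty$. Thus its infimum $\kappa$ is positive, with $\kappa=1$ for $p=2$. As $\varphi(ca,cb)=|c|^p\varphi(a,b)$ for all real $c$, we have $\varphi(a,b) \geq \kappa\varphi(b,a)$ for all $a,b$.

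If $(x,f)$ and $(u,v)$ are supporting pairs of $B_p^n$, then in coordinates $f_j=|x_j|^{p-1}\operatorname{sgn}x_j$ and $v_j=|u_j|^{p-1}\operatorname{sgn}u_j$. Therefore
$$1-\langle x,v\rangle=\frac1p\sum_{j=1}^n\varphi(x_j,u_j) \geq \frac{\kappa}{p}\sum_{j=1}^n\varphi(u_j,x_j)=\kappa\big(1-\langle u,f\rangle\big),$$
which is (\ref{pairs}) with $t=0$. The proof of (\ref{distance}) is valid for any $\kappa>0$ and $t \in [0,1]$ for which (\ref{pairs}) holds. Hence $(1-\varepsilon)(1+\kappa)n \leq n+\kappa s$, that is, $1/d(K,S_n) \geq 1-(1+\frac1\kappa)n\varepsilon$. We take $C_p=1+\frac1\kappa$.
\end{proof}

\section{Concluding remarks}
\label{secremarks}

The linear order in Corollary \ref{corlp} cannot be improved. Indeed, it is observed in \cite{kobos} that a body with $s(K)=(1-\varepsilon)n$ is at distance at least $(1-\varepsilon)n$ from every symmetric body, and at distance at least $1+\varepsilon$ from the simplex. Our argument gives the linear order for every $L$ that satisfies (\ref{pairs}) with $t=0$ and some $\kappa>0$. We do not know whether the order in Theorem \ref{twmain} is the best one that can be expressed through the moduli of convexity alone.

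If $L$ is neither smooth nor strictly convex, then both $\delta_L(t)$ and $\delta_{L^{\circ}}(t)$ vanish for small $t$. Theorem \ref{twmain} therefore does not decide the general question of Jim\'enez and Nasz\'odi, whether $d_G(K,L)=n$ always forces one of the two bodies to be a simplex.

\begin{thebibliography}{99}

\bibitem{bakaev} E. Bakaev, A. Yehudayoff, \emph{A simplex-based measure of symmetry}, arXiv:2607.03815 (2026).

\bibitem{bastero} J. Bastero, M. Romance, \emph{John's decomposition of the identity in the non-convex case}, Positivity \textbf{6} (2002).

\bibitem{boroczky} K. B\"or\"oczky, Jr., \emph{The stability of the Rogers--Shephard inequality and of some related inequalities}, Adv. Math. \textbf{190} (2005).

\bibitem{bgg} R. Brandenberg, B. Gonz\'alez Merino, F. Grundbacher, \emph{Tight stability estimates near the simplex and applications for the Banach--Mazur distance and Rogers--Shephard-type inequalities}, arXiv:2607.27041 (2026).

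\bibitem{danzer} L. Danzer, B. Gr\"unbaum, V. Klee, \emph{Helly's theorem and its relatives}, Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963.

\bibitem{giannopoulos} A. Giannopoulos, I. Perissinaki, A. Tsolomitis, \emph{John's theorem for an arbitrary pair of convex bodies}, Geom. Dedicata \textbf{84} (2001).

\bibitem{gordon} Y. Gordon, A. E. Litvak, M. Meyer, A. Pajor, \emph{John's decomposition in the general case and applications}, J. Differential Geom. \textbf{68} (2004), 99--119.

\bibitem{grunbaum} B. Gr\"unbaum, \emph{Measures of symmetry for convex sets}, Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963, 233--270.

\bibitem{guo} Q. Guo, \emph{Stability of the Minkowski measure of asymmetry for convex bodies}, Discrete Comput. Geom. \textbf{34} (2005).

\bibitem{jimenez} C. H. Jim\'enez, M. Nasz\'odi, \emph{On the extremal distance between two convex bodies}, Israel J. Math. \textbf{183} (2011).

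\bibitem{john} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Courant Anniversary Volume, Interscience, New York, 1948, 187--204.

\bibitem{kindermann} S. Kindermann, \emph{A note on the approximate symmetry of Bregman distances}, arXiv:1808.06790 (2018).

\bibitem{kobos} T. Kobos, \emph{Stability result for the extremal Gr\"unbaum distance between convex bodies}, J. Convex Anal. \textbf{26} (2019), 1277--1296; arXiv:1710.01170.

\bibitem{leichtweiss} K. Leichtweiss, \emph{\"Uber die affine Exzentrizit\"at konvexer K\"orper}, Arch. Math. \textbf{10} (1959).

\bibitem{palmon} O. Palmon, \emph{The only convex body with extremal distance from the ball is the simplex}, Israel J. Math. \textbf{80} (1992), 337--349.

\bibitem{schneider} R. Schneider, \emph{Stability for some extremal properties of the simplex}, J. Geom. \textbf{96} (2009).

\bibitem{xiong} Z. Xiong, R. M. Freund, \emph{Symmetry-dependence in rounding of a convex body}, arXiv:2608.30876 (2026).

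\end{thebibliography}

\end{document}
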